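\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\title{Integrals of Arbitrary Degree on 3 Dimensional\\ Conformally Flat Spaces with Two Killing Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the 3 dimensional conformally flat Riemannian metrics which have exactly two Killing vectors and an additional first integral, polynomial in momenta of \emph{any} degree. There are fourteen families. The lowest degree of an additional integral is always 2, 3 or 5, and none of the systems is maximally superintegrable. Four families come from the Toda lattices of rank two. For these, the Poisson algebra of \emph{all} polynomial integrals is a polynomial deformation of $\mathfrak{sl}(2)$. They include complete metrics on $\mathbb{R}^3$ with irreducible Killing tensors of ranks 3 and 5.
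\end{abstract}

\section{Introduction}

When a metric has constant curvature, each of its Killing tensors is a polynomial in its Killing vectors \cite{Th}. Other conformally flat metrics may have \emph{irreducible} Killing tensors, which are not polynomials in the Killing vectors and the metric. Fordy and Huang \cite{FH1,FH2} constructed such tensors of rank two in 3 dimensions, using products of conformal symmetries. In \cite{FH2} they took the isometry algebra to be spanned by elements of a fixed basis of the conformal algebra, and sought an integral of the form $X_iX_j+\sigma H$. With a 2 dimensional isometry algebra this gave seven superintegrable families, for each of which they found four functionally independent integrals. They left integrals of higher degree as an open problem.

The possible isometry algebras were listed by Nikitin and Zasadko \cite{NZ}, in the setting of quantum systems with position dependent mass. Nikitin \cite{N1} then classified such systems with a two parameter symmetry group and a \emph{second order} integral. His tables add systems with a compact isometry algebra, and two logarithmic systems. The later work \cite{N2}, on one parameter groups, is also confined to second order. On surfaces with one Killing vector, by contrast, there are superintegrable metrics with a cubic integral \cite{MS}, and with integrals of every higher degree \cite{V}.

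In this paper we solve the problem with two Killing vectors, for all isometry algebras and all degrees. There is no infinite hierarchy, but there are five families beyond those of \cite{FH2,N1}. Their additional integrals have degrees 2, 3, 3, 5 and 5. We also prove that a fifth independent polynomial integral never exists, which explains the count found in \cite{FH2}.

Section \ref{s:alg} gives the normal forms of the Hamiltonian, and Section \ref{s:main} states the classification. The systems and their integrals are presented in Sections \ref{s:com} and \ref{s:non}. Sections \ref{s:comproof} and \ref{s:nonproof}, which contain the main work, show that the list is complete.

\section{The Conformal Algebra and its 2D Subalgebras}\label{s:alg}

The Killing vectors of $H=\varphi(q_1,q_2,q_3)(p_1^2+p_2^2+p_3^2)$ lie in the conformal algebra $\mathfrak g\cong\mathfrak{so}(4,1)$. We need four of its elements, in the notation of \cite{FH2}:
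\begin{gather*}
e_1=p_1,\qquad h_1=-2(q_1p_1+q_2p_2+q_3p_3),\qquad h_4=4(q_3p_2-q_2p_3),\\
f_1=(q_2^2+q_3^2-q_1^2)p_1-2q_1q_2p_2-2q_1q_3p_3 .
\end{gather*}
Put $q_2=r\cos\theta$, $q_3=r\sin\theta$. The Euclidean metric is $r^2$ times the metric $(dq_1^2+dr^2)/r^2+d\theta^2$ of $\mathbb H^2\times\mathbb R$. The algebra $\langle e_1,h_1,f_1\rangle\cong\mathfrak{sl}(2)$ acts on the first factor and $h_4$ on the second. The next result is contained in \cite{NZ}; we include a short proof.

\begin{prop}\label{p:sub}
If the isometry algebra of $H$ has dimension exactly 2, then it is conjugate to one of
\[
\langle e_1,h_4\rangle,\qquad \langle h_1,h_4\rangle,\qquad\langle e_1-f_1,h_4\rangle,\qquad \langle e_1,\,2c\,h_1+h_4\rangle\quad(c>0).
\]
\end{prop}

\begin{proof}
The algebra is solvable, so it preserves a line or a plane in $\mathbb R^{4,1}$. If this subspace is spacelike, pass to its orthogonal complement and repeat. We arrive at an invariant timelike or null line. In the timelike case the algebra is a maximal torus of $\mathfrak{so}(4)$, which is the third entry.

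In the null case it consists of similarities of $\mathbb R^3$, and we may take its linear part inside $\langle h_1,h_4\rangle$. If it contains no translation, we get the second entry. If it contains exactly one translation, up to scale, we may take this to be $e_1$. We then get the first entry, the fourth entry or $\langle e_1,h_1\rangle$. Invariance of $H$ under $\langle e_1,h_1\rangle$ implies invariance under $f_1$, and invariance under two translations implies invariance under a rotation, so these cases are excluded.
\end{proof}

\subsection{The Invariant Hamiltonians}

We write $\varphi=r^2/W$, with $W>0$. In the three \emph{commutative} cases, choose coordinates $(x,y)$ on $\mathbb H^2$ in which the metric is $dx^2+\rho(x)^2dy^2$ and the first Killing vector is a multiple of $\pa_y$. With $(p,k,l)=(p_x,p_y,p_\theta)$,
\begin{equation}\label{Hc}
H=\frac{p^2+t\,k^2+l^2}{W(x)},\qquad t=\rho^{-2},\qquad \rho'^2=\rho^2+\epsilon,\qquad t'^2=4t^2(1+\epsilon t),
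\end{equation}
where $\epsilon$ and $\rho$ are given in Table \ref{T1}.

\begin{table}[h]\centering
\caption{The commutative isometry algebras}\label{T1}\vspace{2mm}
\begin{tabular}{|l|c|c|l|}\hline
Algebra & $\epsilon$ & $\rho$ & Invariant\\ \hline
$\langle e_1,h_4\rangle$ & $0$ & $e^{-x}$ & $e^x=r$\\
$\langle h_1,h_4\rangle$ & $-1$ & $\cosh x$ & $\sinh x=q_1/r$\\
$\langle e_1-f_1,h_4\rangle$ & $1$ & $\sinh x$ & $\cosh x=(1+q_1^2+r^2)/(2r)$\\ \hline
\end{tabular}
\end{table}

When $\epsilon=1$, exchanging $y$ and $\theta$ preserves the form (\ref{Hc}), with $(t,W)\mapsto(1/t,W/t)$. When $W$ is a constant or a multiple of $t$, the metric is a product with at least four Killing vectors.

In the \emph{non-commutative} case, put $x=\log r$, $y=q_1$ and $(X,Y,k)=(p_x,p_\theta,p_y)$. Then
\begin{equation}\label{Hn}
H=\frac{X^2+Y^2+e^{2x}k^2}{W(s)},\qquad s=c\,\theta-x .
\end{equation}
The Killing vectors are $k$ and $D=c(X+yk)+Y$, with $\{D,k\}=ck$.

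\section{Geodesic Flows with Integrals of Arbitrary Degree}\label{s:main}

An \emph{integral} always means a first integral which is polynomial in momenta. We allow complex coefficients, since real and imaginary parts are again integrals. An integral is \emph{irreducible} if it is not a polynomial in $H$ and the Killing vectors.

\begin{theorem}\label{main}
Let $H$ be the kinetic energy of a smooth, conformally flat Riemannian metric on a connected 3 dimensional domain. Suppose that each connected open subset has exactly two independent Killing vectors.
\begin{enumerate}
\item[(a)] If $H$ has an irreducible integral then, near each point of a dense open set, $H$ is one of the systems of Table \ref{T2}, in suitable coordinates.
\item[(b)] Each of these systems has an integral $F$ which is functionally independent of $H$ and the Killing vectors. Its degree, shown in the table, is the lowest degree of an irreducible integral.
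\item[(c)] None of these systems has five functionally independent integrals.
\item[(d)] In Cases 6--10 the algebra of all integrals is the polynomial ring $\C[H,k,D,F]$.
\end{enumerate}
\end{theorem}

\begin{table}[h]\centering
\caption{The fourteen families ($\alpha,\beta,\delta$ are real parameters)}\label{T2}\vspace{2mm}
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|l|l|l|}\hline
Case & Hamiltonian & $W$ & Degree of $F$\\ \hline
1 & (\ref{Hc}), $\epsilon=0,\pm1$ & $(\alpha+\beta\rho')/\rho^2$ & 2\\
2 & (\ref{Hc}), $\epsilon=0,\pm1$ & $(\alpha+\beta/\rho'^2)/\rho^2$ & 2\\
3 & (\ref{Hc}), $\epsilon=-1$ & $\alpha+\beta\tanh x$ & 2\\
4 & (\ref{Hc}), $\epsilon=-1$ & $\alpha+\beta/\sinh^2x$ & 2\\
5 & (\ref{Hc}), $\epsilon=0$ & $\alpha e^{2x}+\beta+\delta x$ & 3 (2 if $\alpha\delta=0$)\\ \hline
6 & (\ref{Hn}), any $c>0$ & $\alpha+\beta s$ & 2\\
7 & (\ref{Hn}), $c=\sqrt3$ & $\alpha+\beta e^s$ & 2\\
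8 & (\ref{Hn}), $c=1$ & $\alpha+\beta e^s+\delta e^{2s}$ & 3\\
9 & (\ref{Hn}), $c=1/\sqrt3$ & $\alpha+\beta e^s$ & 5\\
10 & (\ref{Hn}), $c=1/\sqrt3$ & $\alpha+\beta e^{3s}$ & 5\\ \hline
\end{tabular}
\end{table}

The hypothesis excludes the special parameter values which give further Killing vectors. The seven families of \cite[Section 4]{FH2} are Cases 1--4 with $\epsilon\neq1$, and Case 5 with $\delta=0$. Systems with $\epsilon=1$, Case 5 with $\alpha=0$, and Case 6 are treated in \cite{N1}. The new families are Case 5 with $\alpha\delta\ne0$, and Cases 7--10. We will see that all five have exactly two Killing vectors whenever $W$ is not constant.

\subsection{The Method}

We write $E$ for $H$ when it is used as a variable, and give it degree 2. A dot denotes the derivative along the flow of $\frac12W(H-E)$ on the level $H=E$, which is the reparametrised geodesic flow. An integral is determined by its restriction to any open set, so in proving (a) we may shrink the domain freely.

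We use two standard facts.
\begin{enumerate}
\item[(F1)] The integrals of a given degree form a finite dimensional space. Following Matveev and Shevchishin \cite{MS}, we decompose it under the action of the Killing vectors.
\item[(F2)] Modulo $H$, an integral is a conformal Killing tensor, and those of a given rank form a finite dimensional representation of $\mathfrak g$ \cite{E}. In any such representation, $e_1$ is nilpotent, $h_1$ is diagonalisable with real eigenvalues, and $h_4$ and $e_1-f_1$ are diagonalisable with imaginary eigenvalues.
\end{enumerate}

An \emph{exponential polynomial} is a finite sum $\sum_\lambda P_\lambda(x)e^{\lambda x}$, with $\lambda\in\C$ and polynomials $P_\lambda\neq0$. We order the exponents lexicographically, comparing real parts first unless stated otherwise. Given a function $R$, put
\[
\cN B=RB'+\tfrac12R'B=\sqrt R\,\big(\sqrt R\,B\big)'.
\]

\begin{lemma}\label{l:exp}
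Let $R$ and $B$ be nonzero exponential polynomials, with largest exponents $r_+$ and $b_+$. Then either $b_+=-r_+/2$, or $r_++b_+$ is the largest exponent of $\cN B$. The same holds for the smallest exponents $r_-$ and $b_-$.
\end{lemma}

\begin{proof}
The coefficient of $e^{(r_++b_+)x}$ in $\cN B$ has leading term equal to $b_++r_+/2$ times the product of the leading terms of the corresponding coefficients of $R$ and $B$.
\end{proof}

\section{Superintegrable Systems with Commutative Isometry Algebras}\label{s:com}

The equations of motion of (\ref{Hc}) are
\begin{equation}\label{flowc}
\dot x=p,\quad \dot p=\tfrac12R',\quad \dot y=tk,\quad\dot\theta=l,\qquad\text{with}\quad p^2=R:=EW-tk^2-l^2 .
\end{equation}
Each integral below depends on $y$ or $\theta$, so is independent of $H,k,l$.

\subsection{Cases 1 and 2}

Put $Z=\alpha E-k^2+\epsilon l^2$. In Case 1, $v=\rho'$ satisfies $\dot v^2=Z+\beta Ev-l^2v^2$. In Case 2, $v=\rho'^2$ satisfies $\dot v^2=4(\beta E+Zv-l^2v^2)$. These are harmonic oscillations with frequencies $l$ and $2l$, which gives the respective integrals
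\[
F=e^{i\theta}\left(l\rho p-il^2\rho'+\tfrac i2\beta E\right),\qquad
F=e^{2i\theta}\left(l\rho\rho'p-il^2\rho'^2+\tfrac i2Z\right).
\]

\subsection{Cases 3 and 4}

Differentiation along (\ref{flowc}) verifies the respective integrals
\begin{align*}
F&=e^{y}\left(kp-k^2\tanh x-\tfrac12\beta E\right),\\
F&=e^{2y}\left(kp\tanh x-k^2\tanh^2x-\tfrac12\left((\alpha-\beta)E-k^2-l^2\right)\right).
\end{align*}

\subsection{Case 5}

Here $\dot p=(\alpha E-k^2)t+\frac12\delta E$, so we have the cubic integral
\begin{equation}\label{F5}
F=klp+l(k^2-\alpha H)\,y-\tfrac12\delta kH\theta,\qquad \{F,k\}=l(k^2-\alpha H),\quad\{F,l\}=-\tfrac12\delta kH .
\end{equation}
If $\delta=0$ or $\alpha=0$, we divide by $l$ or $k$ to obtain a quadratic integral.

\section{Superintegrable Systems with a Non-commutative Isometry Algebra}\label{s:non}

In Case 6 we have $\dot Y=\frac12\beta cE$ and $\dot\theta=Y$, so
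\[
F=Y^2-\beta cH\theta,\qquad \{k,F\}=0,\quad\{D,F\}=\beta cH .
\]

In Cases 7--10, write $W=\alpha+\sum w_ne^{ns}$ and put $a=k^2e^{2x}$, $b_n=-Ew_ne^{ns}$. Then $X^2+Y^2+a+\sum b_n=\alpha E$, and
\begin{equation}\label{toda}
\dot X=-a+\tfrac12\sum nb_n,\quad \dot Y=-\tfrac c2\sum nb_n,\quad\dot a=2Xa,\quad\dot b_n=n(cY-X)b_n .
\end{equation}
These are Toda lattices of rank two \cite{B,KT}, with coupling constants $k^2$ and $Ew_n$. Their classical integrals $J$ are polynomial in the couplings, so become integrals of (\ref{Hn}) when $E=H$. This step combines coupling constant metamorphosis \cite{HGDR} with an Eisenhart lift; for other lifts of Toda lattices see \cite{CG}. We first give $J$, and then lower its degree.

\subsection{Case 7: the Lattice $A_2$}

Differentiation along (\ref{toda}) verifies the integral
\[
J=Y^3-3X^2Y-3aY+\tfrac32b_1(\sqrt3X+Y).
\]

\subsection{Case 8: the Lattice $BC_2$}

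The derivatives of $Y^2-X^2-a$, $X+Y$ and $ab_1$ are $-(X+Y)(b_1+2b_2)$, $-a$ and $(X+Y)ab_1$. This gives
\[
J=(Y^2-X^2-a)^2+2(X+Y)^2(b_1+b_2)+2ab_1 .
\]

\subsection{Cases 9 and 10: the Lattice $G_2$}

In the two cases we put, respectively,
\[
(v_2,v_3,S,T)=\left(\tfrac{Y}{\sqrt3}+X,\ \tfrac Y{\sqrt3}-X,\ \tfrac{b_1}3,\ a\right),\qquad
(v_2,v_3,S,T)=\left(\sqrt3Y-X,\ 2X,\ a,\ 3b_3\right).
\]
With $v_1=v_2+v_3$, both systems become
\[
\dot v_1=-S,\quad\dot v_2=S-T,\quad\dot v_3=T-2S,\quad\dot S=v_3S,\quad\dot T=(v_2-v_3)T .
\]
The derivatives of $N=v_1v_2-S$, $Q=v_3N-Tv_1$ and $ST(v_1^2+S)$ are $-Tv_1$, $-2SN$ and $STv_1N$. Hence we have the integral
\[
J=Q^2+4SN^2+4ST(v_1^2+S).
\]

\subsection{Lowering the Degree, and the Poisson Algebra}

In each case $J$ commutes with $k$ and $D$. At $k=0$ we have $a=0$ and $D=cX+Y$, and the energy relation reduces $J$ to a polynomial $\Phi(H,D)$. This is listed in Table \ref{T3}, together with the value of $J$ modulo $H$.

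\begin{table}[h]\centering
\caption{The Toda integrals}\label{T3}\vspace{2mm}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|l|}\hline
Case & $d_0=\deg J$ & $J \bmod H$ & $\Phi(H,D)$\\ \hline
7 & 3 & $4Y^3$ & $\frac12D(3\alpha H-D^2)$\\
8 & 4 & $4Y^4$ & $D^2(2\alpha H-D^2)$\\
9 & 6 & $\frac{64}{27}Y^6$ & $(D^2-\frac13\alpha H)^2(\frac43\alpha H-D^2)$\\
10 & 6 & $-64Y^6$ & $27D^2(D^2-\alpha H)^2$\\ \hline
\end{tabular}
\end{table}

The integral $J-\Phi(H,D)$ is therefore divisible by $k$, and
\begin{equation}\label{Fn}
F=\frac{J-\Phi(H,D)}{k}
\end{equation}
is an integral of degree $d_0-1$. The Poisson relations follow at once from $\{D,k\}=ck$:
\[
\{D,k\}=ck,\qquad\{D,F\}=-cF,\qquad\{k,F\}=c\,\pa_D\Phi(H,D),
\]
with Casimir functions $H$ and $J=kF+\Phi(H,D)$. Since $J$ is even in $k$, we have $F=-cy\,\pa_D\Phi$ at $k=0$, where $H$ and $D$ do not depend on $y$. So $H,D,F$ are functionally independent on $k=0$. The same is true in Case 6, since there $H$ and $D$ are invariant under $c\,\pa_x+\pa_\theta$, but $F$ is not.

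In Case 7, for example, with $D_0=\sqrt3X+Y$,
\[
H=\frac{r^2(p_1^2+p_2^2+p_3^2)}{\alpha+\beta e^{\sqrt3\theta}/r},\qquad
F=-\tfrac32kr^2(2Y+D_0)-\tfrac{\sqrt3}2\,y\left(3\alpha H-D^2-DD_0-D_0^2\right).
\]
Although $F$ is quadratic, this system does not appear in the tables of \cite{N1}.

\begin{rem}
In Cases 7--10 with positive parameters, the metric $W(dx^2+e^{-2x}dy^2+d\theta^2)$ and the integral $F$ are analytic for all $(x,y,\theta)\in\mathbb R^3$. The metric is complete, because $W\geq\alpha$.
\end{rem}

\section{Completeness of the List: Commutative Algebras}\label{s:comproof}

Using $p^2=R$, we write each polynomial in momenta uniquely as $A+pB$, with $A$ and $B$ polynomial in $E,k,l$. We write $R_x$ for $R$ at a fixed value of $x$, and shrink the domain so that $t$ is a coordinate.

If an integral is independent of $y$ and $\theta$, then $A'=0$ and $(RB^2)'=0$. The ratio $R_x/R_{x_0}$ is not a square, so $B=0$ and the integral is a polynomial in $H,k,l$. By (F1), if there is an irreducible integral, then there is one of either of the following forms, where $A$ and $B$ depend on no coordinate but $x$:
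\begin{align*}
\text{Type I:}&\quad e^{\lambda y+\mu\theta}(A+pB), &&(\lambda,\mu)\ne(0,0),\\
\text{Type II:}&\quad \ell_1y+\ell_2\theta+A+pB, &&(\ell_1,\ell_2)\neq(0,0),\quad \ell_i\in\C[E,k,l].
\end{align*}

\subsection{Integrals of Type I}\label{ss:I}

Remove any common factor of $A$ and $B$ which is independent of $x$. The integral is then nonzero modulo $H$, so by (F2)
\begin{equation}\label{real}
\mu^2\le0,\qquad \epsilon\lambda^2\le0,\qquad\text{and}\quad\lambda=0\ \text{ if }\ \epsilon=0.
\end{equation}
With $\Lambda=\lambda tk+\mu l$, the determining equations are
\[
A'+\Lambda B=0,\qquad\cN B+\Lambda A=0 .
\]
They imply that $C=A^2-RB^2$ is independent of $x$ (compare \cite{MS,V}). It is nonzero, since $R$ is not a square, and it is homogeneous of positive degree. Let $\Gamma(E,k,l)$ be an irreducible factor of $C$. It does not divide $B$, for it would then also divide $A$. So, for all $x$ in an interval,
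\begin{equation}\label{sq}
R_x=(A/B)^2\quad\text{in the function field of the cone }\Gamma=0 .
\end{equation}
The functions of degree zero on this cone define a smooth projective curve $\tilde\Gamma$. The map $(E:k^2:l^2)$ makes it a finite cover of an irreducible plane curve $\bar\Gamma$. In that plane each equation $R_x=0$ defines a line. We may assume either that $W_{tt}\equiv0$, or that $W_{tt}$ has no zeros.

\subsubsection*{The case $W_{tt}\equiv0$}

Here $W=\alpha+\beta t$, with $\alpha\beta\ne0$ by hypothesis. We show that this is impossible. We have $R=P-tQ$, with $P=\alpha E-l^2$ and $Q=k^2-\beta E$. If $P/Q$ were not constant on $\tilde\Gamma$, then (\ref{sq}) would give it infinitely many critical values. So $\Gamma$ divides one member of the pencil spanned by $P$ and $Q$, and by (\ref{sq}) all the members are squares on the cone.

One member is $\alpha k^2-\beta l^2$. If $\Gamma$ divides it, the cone is a plane, on which $R_x$ is linear in $E$ and so not a square. Otherwise $\Gamma$ is linear in $E$, and the function field is $\C(k,l)$, in which $\alpha k^2-\beta l^2$ is not a square.

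\subsubsection*{The case $W_{tt}\neq0$: two necessary conditions}

Each point of the plane now lies on at most two of the lines $R_x=0$. So all but finitely many of them avoid the singular points of $\bar\Gamma$, the branch values of the cover, and the points of $\bar\Gamma$ on $R_{x_0}=0$. Since $R_x/R_{x_0}$ is a square on $\tilde\Gamma$, every intersection of such a line with $\bar\Gamma$ has even multiplicity. An irreducible curve of degree at least 3 has only finitely many bitangents and flexes. Hence $\bar\Gamma$ is a smooth conic, and the lines are its tangents. By duality, \emph{the curve $(t,W)$ lies on a smooth conic}. In particular $W$, $A$ and $B$ are analytic.

The line $R_{x_*}=0$ touches $\bar\Gamma$ at the point where $R=R_t=0$, that is, where $k^2=EW_t$ and $l^2=E(W-tW_t)$. Fix a point of the cone above it, with $x_*$ generic. Then $R$ has a double zero at $x_*$, so $p=\sqrt R$ is analytic there, with
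\[
p'(x_*)^2=2Et^2(1+\epsilon t)W_{tt}.
\]
Since $C=0$, we may choose the sign of $p$ so that $A=pB$. The function $f=A+pB=2pB$ vanishes at $x_*$ to some finite order $n\geq1$, and satisfies $pf'+\Lambda f=0$. Therefore $\Lambda(x_*)=-np'(x_*)$. There are only countably many choices of $n$ and of signs, so for one of them we obtain the identity
\begin{equation}\label{bert}
\left(\lambda t\sqrt{W_t}+\mu\sqrt{W-tW_t}\right)^2=2n^2t^2(1+\epsilon t)W_{tt}.
\end{equation}
This is the analogue of Bertrand's condition on nearly circular orbits \cite{Be}.

\subsubsection*{Solution of the conditions}

Parametrise the conic by $t=T/U$, $W=V/U$, where $T,U,V$ are linearly independent complex quadratics in $\zeta$, regarded as binary forms. Write $[f,g]=f_\zeta g-fg_\zeta$. The brackets $[T,U]$, $[V,U]$, $[T,V]$ are linearly independent quadratics. Such a bracket $[f,g]$ is a square exactly when $f$ and $g$ have a common root. Otherwise, its roots are those of the two squares in the pencil of $f$ and $g$. We have
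\[
W_t=\frac{[V,U]}{[T,U]},\qquad W-tW_t=\frac{[T,V]}{[T,U]},\qquad W_{tt}\propto\frac{U^3}{[T,U]^3},
\]
where $\propto$ means equality up to a nonzero constant. So (\ref{bert}) gives
\begin{equation}\label{forms}
\left(\lambda T\sqrt{[V,U]}+\mu U\sqrt{[T,V]}\right)^2[T,U]^2\propto T^2U^2(U+\epsilon T).
\end{equation}

\paragraph{(i) $\lambda=0$.} Then $[T,V][T,U]^2\propto T^2(U+\epsilon T)$. If $T$ and $U$ are coprime, then $T$ and $U+\epsilon T$ must be the two squares in their pencil, say $\zeta^2$ and $1$. Then $[T,V]\propto\zeta^2$, so $V(0)=0$ and
\[
W=\alpha t+\beta\sqrt{t(1+\epsilon t)},
\]
which is Case 1. If $T$ and $U$ have a common root, take $\zeta=t$ and $T=tU$. Then $U[T,V]\propto t^2(1+\epsilon t)$, so $U\propto1+\epsilon t$ or $U\propto t$. These give, respectively,
\[
W=\alpha t+\frac{\beta t^2}{1+\epsilon t},\qquad W=\alpha t+\beta\left(2\epsilon+\frac1t\right).
\]
The first is Case 2. For the second, (\ref{bert}) reads $\mu^2=2n^2$, contrary to (\ref{real}).

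\paragraph{(ii) $\mu=0$.} Then $\epsilon=\pm1$, and we have the previous equation with $T$ and $U$ exchanged. The solutions are
\[
W=\alpha+\beta\sqrt{1+\epsilon t},\qquad W=\alpha+\frac\beta{1+\epsilon t},\qquad W=\alpha+\beta(2\epsilon t+t^2).
\]
For the third, (\ref{bert}) reads $\epsilon\lambda^2=2n^2$, contrary to (\ref{real}). The first two are Cases 3 and 4 if $\epsilon=-1$. If $\epsilon=1$, they become Cases 1 and 2 on exchanging $y$ and $\theta$.

\paragraph{(iii) $\lambda\mu\neq0$.} Again $\epsilon=\pm1$. The cross term in (\ref{forms}) shows that $[V,U][T,V]$ is a square. The two factors are not proportional, so each is a square. Thus $V$ shares one root with $U$ and another with $T$, and we may take
\[
V=\zeta,\qquad U=a=a_0+a_1\zeta,\qquad T=\zeta b=\zeta(b_0+b_1\zeta),\qquad a_0b_1\ne0 .
\]
Equation (\ref{forms}) becomes $L^2[T,U]^2\propto a^2b^2(U+\epsilon T)$, where $L$ is a combination of $a$ and $b$ with both coefficients nonzero. Hence $U+\epsilon T$ is a square.

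If $a$ and $b$ are not proportional, then both divide $[T,U]=a_0b_0+2a_0b_1\zeta+a_1b_1\zeta^2$, as binary forms. This forces $a_1=b_0=0$, and then $U+\epsilon T=a_0+\epsilon b_1\zeta^2$ is not a square. So $a\propto b$, $t\propto\zeta$ and $a\propto1+\epsilon t$. This gives $W\propto t/(1+\epsilon t)=\rho'^{-2}$, which is the metric of $S^3$ or $\mathbb H^3$, and is excluded.

\medskip
Thus an integral of Type I occurs only in Cases 1--4, and it always has $\lambda\mu=0$.

\subsection{Integrals of Type II}\label{ss:II}

The determining equations are $A'=0$ and
\begin{equation}\label{II}
\cN B=-(tk\ell_1+l\ell_2).
\end{equation}
We discard $A$ and divide by the highest possible power of $E$. At $E=0$ the homogeneous equation has no nonzero solution rational in $k,l$, so $\ell_1$ and $\ell_2$ do not both vanish there. By (F2), $\ell_2$ does vanish at $E=0$, and so does $\ell_1$ unless $\epsilon=0$. Hence $\epsilon=0$, $t=e^{2x}$ and $\ell_1\neq0$. Moreover, at $E=0$ the solution is $B=\ell_1/k$, which is nonzero and independent of $x$.

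Set $l=1$ and write $B=B_0(k)+EB_1(x,k)+\cdots$. The terms of (\ref{II}) linear in $E$ give
\begin{equation}\label{II1}
\cN_0B_1+\tfrac12B_0W'=-M_1t-M_2,\qquad \cN_0B=-(1+k^2t)B'-k^2tB,
\end{equation}
for some polynomials $M_1(k)$, $M_2(k)$.

\begin{lemma}
$W$ is an exponential polynomial in $x$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Divide as polynomials in $k$: $B_1=B_0\sum q_j(x)k^j+\tilde B$, with $\deg\tilde B<\deg B_0$. Dividing (\ref{II1}) by $B_0$ gives
\[
t(q_j'+q_j)=-q_{j+2}'-g_{j+2},\qquad\tfrac12W'=q_0'+g_0,
\]
where $\sum g_jk^j=-(\cN_0\tilde B+M_1t+M_2)/B_0$. So $W$ is obtained from the coefficients of $\tilde B$ and from constants by linear combination, multiplication by $e^{\pm x}$, differentiation and integration. In turn, $\tilde B$ is determined by the classes of $B_1$ modulo $(k-k_0)^n$, for the roots $k_0$ of $B_0$ with their multiplicities $n$.

\emph{Step 2.} Modulo $(k-k_0)^n$, the term with $W'$ drops out of (\ref{II1}). If $k_0=0$, the Taylor coefficients of $B_1$ are found by successive integrations, and are exponential polynomials. If $k_0\ne0$, then
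\begin{equation}\label{jet}
B_1\equiv\frac{M_1}{k^2}+\frac{M_3(k)-M_2I}{p_0},\qquad p_0=\sqrt{-1-k^2t},\quad I=\int\frac{dx}{p_0},
\end{equation}
where $M_3$ is a constant of integration. Let $\Sigma$ be the discrete set of complex $x$ at which $1+k_0^2e^{2x}=0$ for some root $k_0$. The Taylor coefficients of (\ref{jet}) continue analytically along any path avoiding $\Sigma$. Near $x_1\in\Sigma$ they are finite sums of terms $(x-x_1)^{m/2}\log^j(x-x_1)$, with $m\in\mathbb Z$ and holomorphic coefficients. By Step 1, $W$ has the same properties.

\emph{Step 3.} Take such a path, ending with a straight segment at $x_1\in\Sigma$. Along it, $W$ has a limit in $\C\cup\{\infty\}$. So for almost all complex $(E,k)$ the function $|R|$ is bounded below on the path, and
\[
B=R^{-1/2}\left(\text{const}-\int(tk\ell_1+\ell_2)R^{-1/2}dx\right)
\]
is bounded. By interpolation in $(E,k)$, all the coefficients of $B_1$ are bounded.

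\emph{Step 4.} Suppose that $(M_2,M_3)\not\equiv(0,0)$ modulo $(k-k_0)^n$, and let $(m_2,m_3)$ be its first nonzero Taylor coefficient. The corresponding coefficient of $B_1$ is a constant plus $(m_3-m_2I)/p_0$, evaluated at $k_0$. Now $I=\frac1{2i}\log\frac{v-1}{v+1}$ with $v=-ip_0$, up to a constant, and this takes infinitely many values at $v=0$. So the coefficient is unbounded along a suitable path, contrary to Step 3. Hence (\ref{jet}) is independent of $x$, and Step 1 finishes the proof.
\end{proof}

Expanding (\ref{II}) in powers of $E$ and $k$ now determines the coefficients of $B$ by successive integrations, so they too are exponential polynomials. Fix generic $(E,k)$. Then $0$ and $2$ are exponents of $R$, and $\cN B$ has no other exponents. Lemma \ref{l:exp} gives $b_+\le0\le b_-$, so $B$ is a polynomial in $x$.

If $P_\lambda e^{\lambda x}$ is a term of $R$ with $\lambda\ne0$, then the coefficient of $e^{\lambda x}$ in $\cN B$ has degree $\deg P_\lambda+\deg B$. Hence $\lambda=2$, and $P_2$ and $B$ are constant. The remaining equation says that $P_0'$ is constant. So $W=\alpha e^{2x}+\beta+\delta x$, which is Case 5, and (\ref{II}) reads
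\begin{equation}\label{ell}
k\ell_1=(k^2-\alpha E)B,\qquad l\ell_2=-\tfrac12\delta EB .
\end{equation}
This proves part (a) of Theorem \ref{main} for commutative algebras.

\subsection{The Degree and the Number of Integrals}

Only Case 5 with $\alpha\delta\neq0$ needs an argument for (b). The curve $(t,W)$ is then not algebraic, so there is no integral of Type I. By (\ref{ell}), $kl$ divides $B$ in any integral of Type II. So each integral of degree at most 2 is a polynomial in $H,k,l$, and in particular there is no third Killing vector.

We turn to (c). In Case 5 there is no integral of Type I, so all integrals are polynomial in $y$ and $\theta$. Use (\ref{F5}) to eliminate $y$, allowing denominators in $E,k,l$. Any integral becomes a polynomial in $F$, whose coefficients are integrals independent of $y$. If one of these depended on $\theta$, differentiation would give an integral of Type II with $\ell_1=0$, which is impossible. So every integral is a rational function of $H,k,l,F$.

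In Cases 1--4 there is no integral of Type II. Suppose that an integral were $e^{\lambda y+\mu\theta}$ times a nonconstant polynomial in $y,\theta$. There is then an eigenvector of $(\pa_y,\pa_\theta)$ of weight $(\lambda,\mu)$, and the isometry $(y,\theta)\mapsto(-y,-\theta)$ gives one of the opposite weight. Multiplying by the latter and differentiating would produce an integral of Type II. So every integral is a sum of eigenvectors. Their weights are closed under addition and satisfy $\lambda\mu=0$, so either all have $\lambda=0$ or all have $\mu=0$. All integrals then commute with $H$ and with one fixed Killing vector, so at most four are independent.

\section{Completeness of the List: the Non-commutative Algebra}\label{s:nonproof}

In this section $H$ is given by (\ref{Hn}), and we assume only that $c>0$ and that $W$ is not constant.

\subsection{Reduction with respect to $k$}

By (F1) and $\{D,k\}=ck$, the operator $\pa_y$ is nilpotent on integrals of a given degree. So each integral is a polynomial in $y$, whose leading coefficient is an integral. Since $D=cyk+\cdots$, induction shows that a power of $k$ times any integral is a polynomial in $D$, with coefficients which are integrals independent of $y$. The symmetry $(y,k)\mapsto(-y,-k)$ splits these coefficients into even and odd parts.

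It therefore suffices to find the algebra $\cA$ of integrals which are independent of $y$ and polynomial in $X$, $Y$ and $\kappa=k^2$. If $\cA=\C[H,\kappa]$, then every integral lies in $\C[H,k,D]$, because $H$ and $D$ are independent on $k=0$ and so the powers of $k$ can be cancelled.

The derivation $\cS=\{\,\cdot\,,D\}/(1+c^2)$ acts on $\cA$. With $u=\theta+cx$ and $\tau=2/(1+c^2)\in(0,2)$, we have
\[
\cS s=\cS H=0,\qquad\cS u=1,\qquad\cS\kappa=-\tau c\,\kappa .
\]
We say that an element has \emph{weight} $\nu$ if it lies in the generalised $\nu$-eigenspace of $\cS$.

Suppose that $\cA\neq\C[H,\kappa]$. Choose $I\in\cA\setminus\C[H,\kappa]$, homogeneous of the lowest possible degree $d$, and of some weight $\nu$. By minimality, $I$ is not congruent to an element of $\C[H,\kappa]$ modulo $H$, nor modulo $\kappa$. We expand it first in $E$, and then in $\kappa$.

\subsection{Expansion in Powers of $E$}

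Eliminate $\kappa=e^{-2x}(EW-X^2-Y^2)$. Then $I=I_0+EI_1+\cdots$ is, for every $E$, an integral of the planar Hamiltonian
\[
4P\bar P-EU,\qquad U=W/|z|^2,\qquad z=e^{x+i\theta},\quad P=p_z,\quad\bar P=p_{\bar z}.
\]
So $I_0$ is a Killing tensor of the plane, and hence a polynomial in $P$, $\bar P$ and $M=zP-\bar z\bar P=-iY$. These are eigenvectors of $\cS$, with eigenvalues $-\frac\tau2(c+i)$, $-\frac\tau2(c-i)$ and $0$. The weight and the degree therefore determine a single monomial:
\begin{equation}\label{mono}
I_0\propto P^{n_1}\bar P^{n_2}M^j,\qquad \operatorname{Re}\nu=-\tfrac12\tau c\,(n_1+n_2).
\end{equation}
It is not a power of $\kappa\equiv-4P\bar P$, so $j\ge1$ or $n_1\ne n_2$.

\begin{lemma}\label{l:W}
$W$ is an exponential polynomial in $s$, whose terms with real exponents have the form
\begin{equation}\label{Wreal}
w_0+w_*s+\sum_{n=1}^Nw_ne^{ns}\qquad(w_N\ne0\text{ if }N\geq1).
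\end{equation}
If $n_1=n_2=0$, it has no other terms.
\end{lemma}

\begin{proof}
At first order in $E$, the polynomial
\[
U_z\pa_PI_0+U_{\bar z}\pa_{\bar P}I_0=\sum g_{mn}P^m\bar P^n
\]
is a constant multiple of $(\bar P\pa_z+P\pa_{\bar z})I_1$. This gives the usual linear compatibility condition (see \cite{PW})
\begin{equation}\label{lcc}
\sum(-\pa_z)^m\pa_{\bar z}^{\,n}g_{mn}=0 .
\end{equation}
We evaluate the left side on $U=z^{\xi-1}\bar z^{\eta-1}$. With $\Pi=zP$ and $\bar\Pi=\bar z\bar P$, the polynomial is
\[
z^{\xi-1-n_1}\bar z^{\eta-1-n_2}\left((\xi-1)\pa_\Pi+(\eta-1)\pa_{\bar\Pi}\right)\Pi^{n_1}\bar\Pi^{n_2}M^j,\qquad M=\Pi-\bar\Pi .
\]
The operation (\ref{lcc}) replaces $\Pi^m\bar\Pi^n$ by $(-1)^m(\xi-n_1)_m(\eta-n_2)_n$, where $(\,\cdot\,)_m$ is the rising factorial. By Vandermonde's identity, it replaces $\Pi^m\bar\Pi^nM^j$ by this number times $(-1)^j(\xi+\eta-n_1-n_2+m+n)_j$. The result is $\pm\chi\,z^{\xi-1-n_1}\bar z^{\eta-1-n_2}$, with
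\[
\chi=(\xi-n_1)_{n_1}(\eta-n_2)_{n_2}\left[(n_2-n_1)(\xi+\eta-1)_j+j(\eta-\xi)(\xi+\eta)_{j-1}\right].
\]
So (\ref{lcc}) is an equation for $W$ with constant coefficients in $\log z$ and $\log\bar z$. The function $W=e^{\lambda s}$ corresponds to $\xi=-\frac\lambda2(1+ic)$, $\eta=-\frac\lambda2(1-ic)$, so the equation is $\chi(\pa_s)W=0$.

As polynomials in $\lambda$, the first two factors of $\chi$ have only non-real roots. The square bracket equals $n_2-n_1\neq0$ if $j=0$, and otherwise
\[
(-\lambda)_{j-1}\left(icj\lambda-(n_2-n_1)(\lambda+1)\right).
\]
The first factor here has the simple roots $0,\dots,j-2$. The second has a non-real root if $n_1\neq n_2$, and the root $0$ if $n_1=n_2$.
\end{proof}

\subsection{Expansion in Powers of $\kappa$}

Use the coordinates $(s,u)$, with momenta $(p,m)$, so that $Y=cp+m$. After rescaling $E$, $\kappa$ and time by constants,
\[
p^2=R-\kappa e^{\tau(cu-s)},\quad R=EW-m^2,\qquad\dot s=p,\quad\dot u=m,\quad\dot m=-\tfrac12\tau c\,\kappa e^{\tau(cu-s)} .
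\]
Each element of $\cA$ is uniquely of the form $A+pB$, with $A,B$ polynomial in $E,\kappa,m$. At $\kappa=0$, the derivative of $e^{\nu u}(A(s)+pB(s))$ along the flow equals $e^{\nu u}g(s)$ when
\begin{equation}\label{sys}
A'+\nu mB=0,\qquad\cN B+\nu mA=g .
\end{equation}

Let $W$ be as in Lemma \ref{l:W}, let $g$ be an exponential polynomial in $s$, and let $A,B,g$ be homogeneous polynomials in $E,m$. Setting $m=1$ and expanding in $E$ gives a sequence of equations with constant coefficients. So $A$ and $B$ are exponential polynomials, with exponents in a finite set independent of $(E,m)$. We fix generic $(E,m)$ and make two observations, for $\nu\ne0$.

\paragraph{Highest terms.} Every nonzero exponent of $A$ is an exponent of $B$. So, if $r_+>0$, Lemma \ref{l:exp} gives
\begin{equation}\label{top}
b_+=-r_+/2,\qquad\text{or}\qquad b_+=-r_+,\qquad\text{or}\qquad b_++r_+\text{ is an exponent of }g .
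\end{equation}
The same holds for $b_-$ if $r_-<0$.

\paragraph{Lowest terms.} Suppose that $W$ equals (\ref{Wreal}), and let $b$ be the smallest exponent of the pair $(A,B)$. The terms with exponent $b$ satisfy (\ref{sys}), with $R$ replaced by $E(w_0+w_*s)-m^2$ and $g$ by its term with exponent $b$. If that term of $g$ is zero, then comparing degrees in $s$ shows that $b\neq0$ and $w_*=0$. The equations then give $b^2(Ew_0-m^2)=\nu^2m^2$. Since $(E,m)$ is generic,
\begin{equation}\label{bot}
w_0=w_*=0,\qquad b=\pm i\nu .
\end{equation}
If instead that term is a constant times $e^{bs}$, with $b\neq0$, the comparison of degrees still shows that $w_*=0$.

\begin{lemma}\label{l:wt}
An element of $\cA$ whose weight has nonzero real part is divisible by $\kappa$.
\end{lemma}

\begin{proof}
Otherwise, put $\kappa=0$ and apply a suitable power of $\pa_u-\nu$. This gives a solution of (\ref{sys}) with $g=0$, $\operatorname{Re}\nu\ne0$ and $B\neq0$.

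If $W$ has a non-real exponent, compare imaginary parts first. Since $W$ is real, $r_+>0>r_-$. Then (\ref{top}) gives $b_+<0<b_-$, which is absurd. So $W$ equals (\ref{Wreal}).

The terms of $(A,B)$ whose exponents have a given imaginary part now solve (\ref{sys}) separately, so we may assume that only one imaginary part occurs. By (\ref{bot}) it is $\pm\operatorname{Re}\nu\neq0$, and $N\ge1$. But then (\ref{top}) shows that $b_+$ is real, a contradiction.
\end{proof}

Our element $I$ is not divisible by $\kappa$, so (\ref{mono}) gives $n_1=n_2=0$ and $\nu=0$. By Lemma \ref{l:W}, $W$ equals (\ref{Wreal}). If $N=0$ we have Case 6. From now on, let $N\ge1$.

\begin{lemma}\label{l:zero}
At $\kappa=0$, any element of $\cA$ of weight zero is a polynomial in $E$ and $m$.
\end{lemma}

\begin{proof}
It is a polynomial in $u$. As in Section \ref{s:comproof}, an integral independent of $u$ is a polynomial in $E,m$. If the element depended on $u$, differentiation would give an integral $\ell(E,m)u+A+pB$, with $\cN B=-m\ell\ne0$. Lemma \ref{l:exp} would then give $b_+\in\{-N/2,-N\}$ and $b_-=0$, which is impossible.
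\end{proof}

Thus $I=\Psi(E,m)$ at $\kappa=0$, and $\Psi_m\ne0$ by minimality. The integral $\cS I$ is divisible by $\kappa$, so by minimality it lies in $\C[H,\kappa]$. It has weight zero, so it vanishes. Hence
\[
I=\Psi(E,m)+\kappa e^{\tau cu}\left(A(s)+pB(s)\right)+O(\kappa^2).
\]
At first order in $\kappa$ we obtain (\ref{sys}), with $\tau c$ in place of $\nu$ and
\[
g=\tfrac12\tau c\,\Psi_m\,e^{-\tau s}\neq0 .
\]
Keep only the terms with exponents in $-\tau+\mathbb Z$, which still form a solution. The smallest exponent is real, so by (\ref{bot}) it cannot be less than $-\tau$. It therefore equals $-\tau$, and $w_*=0$.

Now $b_+\in-\tau+\mathbb Z_{\ge0}$, so (\ref{top}) shows that $\tau-N/2$ or $\tau-N$ is a non-negative integer. Since $0<\tau<2$, the only possibilities are
\[
(N,\tau)=\left(1,\tfrac12\right),\quad(1,1),\quad(2,1),\quad\left(1,\tfrac32\right),\quad\left(3,\tfrac32\right).
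\]
The values $\tau=\frac12,1,\frac32$ correspond to $c=\sqrt3,1,1/\sqrt3$. So the first four possibilities are Cases 7, 8, 8 and 9.

In the last one, $A$ and $B$ have the single exponent $-\frac32$, say $B=B_*(s)e^{-3s/2}$. The coefficient of $e^{3s/2}$ in (\ref{sys}) gives $B_*'=0$. The coefficients of $e^{(n-3/2)s}$ then give $(n-3)w_n=0$ for $n=1,2$. This is Case 10, and part (a) of Theorem \ref{main} is proved.

\subsection{The Full Algebra of Integrals}

In Cases 7--10 we show that $\cA=\C[H,\kappa,J]$, by induction on the degree. Let $I\in\cA$ have degree $d$ and a definite weight. If $I$ is divisible by $H$, we divide. Otherwise $I_0$ is a monomial (\ref{mono}). If $n_1+n_2>0$, then $I$ is divisible by $\kappa$ by Lemma \ref{l:wt}, and again we divide.

There remains $I_0\propto Y^d$. By Lemma \ref{l:zero}, at $E=\kappa=0$ the integral is also a multiple of $m^d$. That locus consists of the two lines $p=\pm im$, on which $Y=(1\pm ic)m$. Hence
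\[
(1+ic)^d=(1-ic)^d .
\]
For $c=\sqrt3,\,1,\,1/\sqrt3$, this says that $d$ is a multiple of $3,\,4,\,6$ respectively, that is, of $d_0$. By Table \ref{T3}, we can subtract a multiple of $J^{d/d_0}$ from $I$ and divide by $H$.

In Case 6 we have $F\equiv Y^2$ modulo $H$, and the same induction shows that the elements of even degree form $\C[H,\kappa,F]$. An element of odd degree has its square in this ring, whose generators are even in $X$ and in $Y$ separately. So the element is odd in one of these variables, and vanishes where that variable does. The generators remain independent there, so the element is zero.

In all five cases it follows, using (\ref{Fn}), that a power of $k$ times any integral lies in $\C[H,k,D,F]$. Since $H,D,F$ are independent on $k=0$, the powers of $k$ can be cancelled. This proves (d), from which (b) and (c) follow. It also shows that $k$ and $D$ span the Killing vectors. The proof of Theorem \ref{main} is complete. \qed

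\section{Conclusions}

We have found all the 3 dimensional conformally flat Riemannian metrics with exactly two Killing vectors and an irreducible Killing tensor of any rank. For commutative isometry algebras, removing the bound on the degree adds a single family, with a cubic integral. For the non-commutative algebra it leads to the Toda lattices of rank two. In every case there are exactly four independent polynomial integrals.

The classification is local, near generic points, and uses the Riemannian signature, for instance in (\ref{real}) and Lemma \ref{l:wt}. Other signatures may give more families. We have not treated the 3 dimensional isometry algebras of \cite{FH2}. It also remains to add potentials to the new systems, and to decide which of them keep their integrals after quantisation.

\begin{thebibliography}{99}

\bibitem{Be} J. Bertrand, Th\'eor\`eme relatif au mouvement d'un point attir\'e vers un centre fixe, \emph{C. R. Acad. Sci. Paris} \textbf{77} (1873) 849--853.

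\bibitem{B} O.I. Bogoyavlensky, On perturbations of the periodic Toda lattice, \emph{Commun. Math. Phys.} \textbf{51} (1976) 201--209.

\bibitem{CG} M. Cariglia and G.W. Gibbons, Generalised Eisenhart lift of the Toda chain, arXiv:1312.2019.

\bibitem{E} M. Eastwood, Higher symmetries of the Laplacian, \emph{Ann. of Math.} \textbf{161} (2005) 1645--1665.

\bibitem{FH1} A.P. Fordy and Q. Huang, Generalised Darboux--Koenigs metrics and 3-dimensional superintegrable systems, \emph{SIGMA} \textbf{15} (2019) 037.

\bibitem{FH2} A.P. Fordy and Q. Huang, Superintegrable systems on 3 dimensional conformally flat spaces, arXiv:1910.08836.

\bibitem{HGDR} J. Hietarinta, B. Grammaticos, B. Dorizzi and A. Ramani, Coupling-constant metamorphosis and duality between integrable Hamiltonian systems, \emph{Phys. Rev. Lett.} \textbf{53} (1984) 1707--1710.

\bibitem{KT} V.V. Kozlov and D.V. Treshchev, Polynomial integrals of Hamiltonian systems with exponential interaction, \emph{Math. USSR-Izv.} \textbf{34} (1990) 555--574.

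\bibitem{MS} V.S. Matveev and V.V. Shevchishin, Two-dimensional superintegrable metrics with one linear and one cubic integral, \emph{J. Geom. Phys.} \textbf{61} (2011) 1353--1377.

\bibitem{N1} A.G. Nikitin, Superintegrable quantum mechanical systems with position dependent masses invariant with respect to two parametric Lie groups, arXiv:2304.00638.

\bibitem{N2} A.G. Nikitin, Integrable and superintegrable quantum mechanical systems with position dependent masses invariant with respect to one parametric Lie groups, Parts 1 and 2, arXiv:2403.01235 and arXiv:2407.20112.

\bibitem{NZ} A.G. Nikitin and T.M. Zasadko, Superintegrable systems with position dependent mass, arXiv:1406.2006.

\bibitem{PW} S. Post and P. Winternitz, General $N$th order integrals of motion in the Euclidean plane, \emph{J. Phys. A} \textbf{48} (2015) 405201.

\bibitem{Th} G. Thompson, Killing tensors in spaces of constant curvature, \emph{J. Math. Phys.} \textbf{27} (1986) 2693--2699.

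\bibitem{V} G. Valent, Superintegrable models on Riemannian surfaces of revolution with integrals of any integer degree, Parts I and II, arXiv:1703.10870 and arXiv:1806.10978.

\end{thebibliography}

\end{document}
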